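\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\cx}{\mathfrak}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Laplacians on chain complexes]
{Laplacians on chain complexes \\ and canonical minimal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tchernev proved that toric rings and monomial ideals have canonical,
explicit minimal free resolutions on which their symmetry groups act,
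provided that in finitely many positive characteristics one adjoins
indeterminates to the base field. We give a short proof. The minimal
resolution is the generalized kernel of a Laplacian $\phi D+D\phi$ on a
standard non-minimal resolution, and for $D$ one can take a simplicial
coboundary with one weight per vertex. Fitting's lemma replaces both the
analysis of flows and the perturbation lemma. We also give a short proof of
his theorem that indeterminates are sometimes necessary for monomial ideals.
The same argument confirms his conjecture that they are sometimes necessary
for toric rings.
\end{abstract}

\maketitle

\section*{Introduction}

On a compact Riemannian manifold the kernel of the Laplacian is a subcomplex
of the de Rham complex with zero differential and an exact complement.
Eckmann~\cite{Ec} observed the same for finite simplicial complexes. In this
paper we obtain minimal free resolutions in a similar way. Our Laplacians
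are not diagonalizable in general, so the kernel is replaced by the
generalized kernel.

The search for an explicit minimal resolution of an arbitrary monomial ideal
began with Taylor~\cite{T}. Eagon~\cite{E} and Yuzvinsky~\cite{Y} built such
resolutions from chosen splittings of certain complexes of vector spaces.
Moore--Penrose inverses remove the choices in almost all characteristics,
and they lead to the combinatorial formulas of Eagon, Miller, and
Ordog~\cite{EMO}, which Li, Miller, and Ordog~\cite{LMO} extended to lattice
ideals. Tchernev~\cite[Theorems 4.4 and 5.6]{Tc} treated toric rings and
monomial ideals in \emph{all} characteristics. His resolutions are canonical
and \emph{intrinsic}, meaning that the symmetry group acts on them, but they
may be defined only over a transcendental extension of the base field. He
showed that some monomial ideals require such an
extension~\cite[Theorem 7.2]{Tc}, and conjectured that some toric rings do
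too~\cite[Remarks 4.5(b)]{Tc}.

These constructions have two steps. First one splits the reduction of a
non-minimal resolution modulo the variables, by a homotopy that satisfies
several exact identities. Then one lifts the splitting. In~\cite{Tc} the
lifting rests on a theory of flows on stratified complexes, and ultimately on
the eight-part induction of~\cite[Theorem 3.2]{Tc}. Wall complexes do this
job in~\cite{E,EMO}. The homological perturbation lemma does it in the
related work of Amelotte and Briggs~\cite{AB} and of Han~\cite{H}.

Neither step is needed. Let $(\cx F,\phi)$ be a graded free resolution, let
$D$ be \emph{any} homogeneous homotopy on it, and let bars denote reduction
modulo the variables. Our argument consists of three observations:
\begin{itemize}
\item by Fitting's lemma, the generalized kernel $\cx M$ of
$\Delta=\phi D+D\phi$ is a direct summand of $\cx F$ with an exact
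complement;
\item $\cx M$ is minimal as soon as $\bar\phi\bar D\bar\phi$ and $\bar\phi$
have the same kernel;
\item this condition holds in every characteristic when $\bar\phi$ is a
simplicial boundary and $\bar D$ is the coboundary with an indeterminate
weight on each vertex.
\end{itemize}
A symmetry that commutes with $\phi$ and $D$ automatically preserves $\cx M$.

We recover the three theorems of Tchernev in full, and use no result
of~\cite{Tc} in doing so. The new proof also gives more. A single extension
field, of transcendence degree at most the number of variables, serves for
all toric rings and all monomial ideals in those variables. The conjecture on
toric rings is settled as well. We do not obtain combinatorial formulas for
matrix entries, as~\cite{EMO,LMO} do.

The ingredients have precedents. In differential geometry, Laplacians of this
shape are used to extract the Bernstein--Gelfand--Gelfand and Rumin complexes
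from de Rham complexes~\cite{CSS}. The generalized kernel appears in that
role in work of Dave and Haller~\cite{DH} and of Fischer and
Tripaldi~\cite{FT}, and this is the closest relative of
Theorem~\ref{T:fitting} known to us. Using indeterminate weights as a
substitute for positive definiteness is due to Mulmuley~\cite{Mu}; see
also~\cite{DGL}. Our weights give the generic Pfister form, whose anisotropy
is classical. From~\cite{Tc} we take the idea of adjoining indeterminates
that the symmetries permute, the average of matroidal splittings (needed only
to match the transcendence degree stated there), and the ideals $I(p)$,
together with the device of passing to terms of lowest degree in their study.

Section~\ref{S:laplacians} proves the three observations.
Sections~\ref{S:toric} and~\ref{S:monomial} apply them to toric rings
(Theorem~\ref{T:toric}) and monomial ideals (Theorem~\ref{T:monomial}), and
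Section~\ref{S:example} works out a small case. Section~\ref{S:positive},
which is independent of the constructions, proves the two impossibility
results (Theorem~\ref{T:obstruction}).

\section{Laplacians}\label{S:laplacians}

A \emph{pointed affine semigroup} is a monoid isomorphic to a finitely
generated submonoid of some $\mathbb N^k$. Let $Q$ be one, let $K$ be a
field, and let $R=K[X]$ be a polynomial ring on a finite set $X$, graded by
$Q$ with all variables of nonzero degree. Put $\m=(X)$, and write a bar for
reduction modulo $\m$.

Let $\cx F=(F_n,\phi)$ be a $Q$-graded free resolution of a finitely
generated module $A$. We assume that for each $q\in Q$ the strand $\cx F_q$,
that is, the part of $\cx F$ of degree $q$, is finite dimensional over $K$.
A \emph{homotopy} on $\cx F$ is a family $D$ of $R$-linear maps
$F_n\to F_{n+1}$ that preserve $Q$-degrees. Its \emph{Laplacian} is
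$\Delta=\phi D+D\phi$. Note that $\Delta\phi=\phi D\phi=\phi\Delta$.

\begin{definition}
A linear operator $\delta$ on a complex of vector spaces with differential
$\partial$ is \emph{nondegenerate} if $\partial\delta\partial c=0$ implies
$\partial c=0$. A homotopy $D$ on $\cx F$ is \emph{nondegenerate} if $\bar D$
is nondegenerate on $\ol{\cx F}$.
\end{definition}

\begin{theorem}\label{T:fitting}
Let $D$ be a homotopy on $\cx F$, and set
\[
\cx M=\bigcup_{k\ge1}\Ker\Delta^k,\qquad
\cx N=\bigcap_{k\ge1}\im\Delta^k .
\]

(a) We have $\cx F=\cx M\oplus\cx N$ as complexes of graded $R$-modules, and
$\cx M$ is a free resolution of $A$. If $\Delta$ has characteristic
polynomial $z^rg(z)$ on $\cx F_q$, where $g(0)\ne0$, then the projection
$\Pi$ onto $\cx M$ along $\cx N$ is given on $\cx F_q$ by
\begin{equation}\label{E:projection}
\Pi=1-\bigl(1-g(\Delta)/g(0)\bigr)^r .
\end{equation}

(b) If $D$ is nondegenerate, then $\cx M$ is minimal.

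(c) An additive automorphism of $\cx F$ that commutes with $\phi$ and $D$
preserves $\cx M$ and commutes with $\Pi$.
\end{theorem}

\begin{proof}
(a) Since $\Delta$ is a homogeneous $R$-linear chain map, $\cx M$ and $\cx N$
are subcomplexes of graded $R$-modules. Fitting's lemma for finite
dimensional vector spaces gives $\cx F_q=\cx M_q\oplus\cx N_q$, with $\Delta$
nilpotent on $\cx M_q$ and invertible on $\cx N_q$. Being null-homotopic,
$\Delta$ induces zero on $\HH(\cx F)$. On the summand $\HH(\cx N)$ it is also
invertible, so $\HH(\cx N)=0$. Hence $\cx M$ resolves $A$. Its terms are
graded projective, and therefore free. Finally, $g(\Delta)=0$ on $\cx N_q$
and $\Delta^r=0$ on $\cx M_q$, while $z$ divides $1-g(z)/g(0)$. This
proves~\eqref{E:projection}.

(b) As $\bar\Delta\bar\phi=\bar\phi\bar D\bar\phi$, the hypothesis says that
$\bar\Delta$ maps $\im\bar\phi$ injectively into itself. For $c\in\cx M$ some
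power of $\bar\Delta$ kills $\bar\phi\bar c$, so $\bar\phi\bar c=0$. Thus
$\phi c\in\cx M\cap\m\cx F=\m\cx M$.

(c) Such an automorphism commutes with $\Delta$, so it preserves both $\cx M$
and $\cx N$.
\end{proof}

Next we produce nondegenerate operators. Let $V$ be a finite set and let
$\Lambda$ be the exterior algebra over $K$ on generators $\e_v$, $v\in V$.
For $S\subseteq V$ let $\e_S$ be the product of the $\e_v$ with $v\in S$,
which is defined up to sign. Let $\iota_v$ be contraction with the linear
form dual to $\e_v$. If $\Sigma$ is a simplicial complex on $V$, that is, a
family of subsets closed under taking subsets, then the $\e_S$ with
$S\in\Sigma$ span its augmented chain complex $C(\Sigma)$, with differential
$\partial=\sum_v\iota_v$. Given weights $t_v\in K$, define the
\emph{weighted coboundary} on $C(\Sigma)$ by
\[
\delta_t(\e_S)=\sum_{v\notin S,\ S\cup\{v\}\in\Sigma}t_v\,\e_v\wedge\e_S .
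\]

\begin{lemma}\label{L:coboundary}
The operator $\delta_t$ is nondegenerate for every $\Sigma$ on $V$ in each of
the following cases.

(a) The $t_v$ are independent indeterminates over a field $\Bbbk$, and
$K=\Bbbk(t_v\mid v\in V)$.

(b) All $t_v$ equal $1$, and the characteristic of $K$ lies outside a finite
set of primes that depends only on $|V|$.
\end{lemma}

\begin{proof}
Put $t_S=\prod_{v\in S}t_v$. Give $C(\Sigma)$ the symmetric bilinear form for
which the $\e_S$ are orthogonal and $\langle\e_S,\e_S\rangle=1/t_S$. Since
$t_v/t_{S\cup\{v\}}=1/t_S$, the operator $\delta_t$ is adjoint to $\partial$.

Suppose the form is anisotropic, meaning that $\langle c,c\rangle=0$ only for
$c=0$. Let $b=\partial c$ satisfy $\partial\delta_tb=0$. Then
$\langle\delta_tb,\delta_tb\rangle=\langle b,\partial\delta_tb\rangle=0$, so
$\delta_tb=0$. Hence $\langle b,b\rangle=\langle\delta_tb,c\rangle=0$, so
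$b=0$. Thus anisotropy implies nondegeneracy.

(a) Let $c=\sum c_S\e_S\ne0$. After scaling, the $c_S$ are polynomials. If
$c_S\neq0$, the lexicographically leading term of the Laurent polynomial
$c_S^2/t_S$ has odd exponent at $t_v$ exactly when $v\in S$. These leading
terms therefore involve distinct monomials, and the largest survives in
$\langle c,c\rangle=\sum c_S^2/t_S$. So the form is anisotropic.

(b) Over $\mathbb Q$ the form is positive definite. Hence the integer
matrices $\partial$ and $\partial\delta_t\partial$ have the same rank over
$\mathbb Q$, and so modulo all but finitely many primes. Equality of these
ranks is nondegeneracy, and there are only finitely many $\Sigma$ on $V$.
\end{proof}

\begin{definition}\label{D:field}
Let $\Bbbk$ be a field. If the weights $t_v=1$ make $\delta_t$ nondegenerate
over $\Bbbk$ for every $\Sigma$ on $V$, we use these weights and set
$\Bbbk_V=\Bbbk$. Otherwise we use indeterminate weights and set
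$\Bbbk_V=\Bbbk(t_v\mid v\in V)$. In either case the permutations of $V$ act
on $\Bbbk_V$ over $\Bbbk$, with $\gamma(t_v)=t_{\gamma v}$.
\end{definition}

\section{Toric rings}\label{S:toric}

We begin by saying what is to be constructed. Fix a field $\Bbbk$. The module
$A$ to be resolved over $\Bbbk[X]$ is of one of two kinds.

In the toric case, $A=\Bbbk[Q]$ for a pointed affine semigroup $Q$. The
variables correspond to the minimal generators of $Q$, which are their
degrees, and $G$ is the automorphism group of $Q$. In the monomial case, $A$
is a monomial ideal, $Q=\mathbb N^X$, and $G$ is the group of permutations of
$X$ that preserve $A$. In both cases $G$ acts compatibly on $X$, $Q$,
and~$A$.

\begin{definition}\label{D:intrinsic}
An \emph{intrinsic minimal resolution} of $A$ consists of
\begin{itemize}
\item a finitely generated field extension $\Bbbk'$ of $\Bbbk$;
\item a minimal $Q$-graded free resolution $\cx M$ of $\Bbbk'\otimes_\Bbbk A$
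over $R=\Bbbk'[X]$;
\item an action of $G$ on $\Bbbk'$ over $\Bbbk$, and hence on $R$ and on
$\Bbbk'\otimes_\Bbbk A$;
\item an action of $G$ on $\cx M$ by chain maps that commute with the
augmentation, send $\cx M_q$ to $\cx M_{\gamma q}$, and are
\emph{semilinear}: $\gamma(rc)=\gamma(r)\gamma(c)$ for $r\in R$ and
$c\in\cx M$.
\end{itemize}
\end{definition}

In the notation of~\cite{Tc}, the last item says that
$\gamma\colon\cx M\to\gamma_*\cx M$ is an isomorphism of complexes of graded
$R$-modules lifting the action of $\gamma$ on the resolved module. Our
constructions will also be \emph{canonical}: they are given by formulas that
involve no choices, so an isomorphism between two inputs carries all the data
for one to the data for the other.

Now let $A=\Bbbk[Q]$. Take $\Bbbk'=\Bbbk_X$ with its weights $t_x$, and let
$\Lambda$ be the exterior algebra over $\Bbbk'$ on the $\e_x$, $x\in X$,
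graded by $\deg\e_x=\deg x$. Write $[q]$, $q\in Q$, for the standard basis of
$A'=\Bbbk'[Q]$. With tensor products over $\Bbbk'$, set
\[
F_n=R\otimes\Lambda^n\otimes A',\qquad
\phi=\sum_{x\in X}(1\otimes\iota_x\otimes x-x\otimes\iota_x\otimes1).
\]
This is the Koszul complex of the sequence $(1\otimes x-x\otimes1)_{x\in X}$
on $R\otimes A'=A'[X]$. The sequence is regular with quotient $A'$. So
$\cx F$, with $R$ acting on the first factor, is a $Q$-graded free resolution
of $A'$, augmented by multiplication. Its strands are finite dimensional.

Define a linear map $x^*$ on $A'$ by $x^*[q]=[q-\deg x]$ if $q-\deg x\in Q$,
and $x^*[q]=0$ otherwise. Our homotopy is
\begin{equation}\label{E:toric}
D(r\otimes\omega\otimes a)
=\sum_{x\in X}t_x\,r\otimes(\e_x\wedge\omega)\otimes x^*a .
\end{equation}
The degree $q$ part of $\ol{\cx F}=\Lambda\otimes A'$ has the basis
$\e_S\otimes[q-\deg\e_S]$, where $S$ runs through the simplicial complex
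\[
\Sigma_q=\{S\subseteq X\mid q-\deg\e_S\in Q\}.
\]
This identifies it with $C(\Sigma_q)$, and turns $\bar\phi$ into $\partial$
and $\bar D$ into $\delta_t$. So $D$ is nondegenerate by
Lemma~\ref{L:coboundary}.

The group $G$ acts semilinearly on each of the three factors of $\cx F$, with
$\gamma\e_x=\e_{\gamma x}$. The diagonal action commutes with the
augmentation and sends $\cx F_q$ to $\cx F_{\gamma q}$. It commutes with
$\phi$ and $D$, since it merely permutes the terms of the sums that define
them. Theorem~\ref{T:fitting} now gives the following result, which
contains~\cite[Theorem 4.4]{Tc}.

\begin{theorem}\label{T:toric}
For every pointed affine semigroup $Q$ and every field $\Bbbk$, the
generalized kernel of the Laplacian of~\eqref{E:toric} is a canonical
intrinsic minimal resolution of $\Bbbk[Q]$, defined over $\Bbbk'=\Bbbk_X$.

We have $\Bbbk'=\Bbbk$ except in a finite set of positive characteristics
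that depends only on $|X|$. In those characteristics $\Bbbk'$ is purely
transcendental over $\Bbbk$ of degree $|X|$.
\end{theorem}

\begin{remarks}\label{R:toric}
(a) Although $\cx F$ has infinite rank, $\cx M$ is obtained by a finite
computation. We have
$\ol{\cx M}\cong\Tor^R(\Bbbk',A')\cong\bigoplus_q\HH(C(\Sigma_q))$. So
$\cx M$ is generated by the images under~\eqref{E:projection} of the basis
elements in the finitely many degrees $q$ for which $C(\Sigma_q)$ has
homology.

(b) The same proof works for a monomial ideal $A$. For a monomial $m\in A$
put $x^*m=m/x$ if $m/x\in A$, and $x^*m=0$ otherwise. Then $\cx F$ is the
total complex of the Koszul bicomplex used in~\cite{EMO}, and the $\Sigma_q$
are the upper Koszul simplicial complexes of $A$. Hence every monomial ideal
in $\Bbbk[X]$ has a canonical intrinsic minimal resolution over the same
field $\Bbbk_X$.
\end{remarks}

\section{Monomial resolutions}\label{S:monomial}

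Tchernev's theorem on monomial ideals asserts two things beyond
Remarks~\ref{R:toric}(b). The minimal resolution is the image of a canonical
projection of the lcm-resolution, and $\Bbbk'$ can be taken to have a
specific transcendence degree. We now prove both.

Let $I\subsetneq\Bbbk[X]$ be a monomial ideal. Let $L'$ be the set of least
common multiples of nonempty sets of minimal generators of $I$, ordered by
divisibility. Over $R=\Bbbk'[X]$, the \emph{lcm-resolution} $\cx F$ has in
homological degree $n$ a basis of chains $[a_0<\dots<a_n]$ in $L'$. Such a
chain has multidegree $a_n$, the augmentation is $[a]\mapsto a$, and
\[
\phi[a_0<\dots<a_n]=\sum_{i=0}^{n-1}(-1)^i[a_0<\dots\widehat{a_i}\dots<a_n]
+(-1)^n\frac{a_n}{a_{n-1}}[a_0<\dots<a_{n-1}].
\]
The strand at a monomial $m$ is the chain complex of the order complex of
$\{a\in L'\mid a\text{ divides }m\}$. This poset is empty if $m\notin I$ and
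has a largest element otherwise, so $\cx F$ does resolve $IR$.

We have $\ol{\cx F}=\bigoplus_{a\in L'}C^a$, where $C^a$ is spanned by the
chains that end at $a$. Any linear maps $D_a\colon C^a\to C^a$ of homological
degree one extend $R$-linearly to a homotopy $D$ on $\cx F$, which is
nondegenerate if every $D_a$ is. Given an action of $G$ on $\Bbbk'$, the
group acts semilinearly on $\cx F$ by permuting chains. This action commutes
with $\phi$ and the augmentation, and it commutes with $D$ if
$\gamma D_a=D_{\gamma a}\gamma$ for all $a$ and $\gamma$. Here are two
choices of $\Bbbk'$ and $D_a$ that meet these conditions.

\smallskip
\emph{First choice.} Take $\Bbbk'=\Bbbk_{L'}$. Sending
$[a_0<\dots<a_{n-1}<a]$ to $\e_{a_0}\wedge\dots\wedge\e_{a_{n-1}}$ identifies
$C^a$ with $C(\Sigma)$, where $\Sigma$ consists of the chains, possibly
empty, in $\{c\in L'\mid c<a\}$. Put $D_a=\delta_t$. This is nondegenerate by
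Lemma~\ref{L:coboundary}, and it is compatible with $G$ because
$\gamma(t_c)=t_{\gamma c}$.

\smallskip
\emph{Second choice.} This one uses the field of~\cite{Tc}. Consider $C^a$
over the prime field, with differential $\partial$. Choose a set $S$ of
chains that $\partial$ maps bijectively onto a basis of $\im\partial$. The
set $\partial S\sqcup S$ is linearly independent, so we can complete it to a
basis of $C^a$ by a set $T$ of chains. The linear map $\sigma$ that sends
$\partial s$ to $s$ for $s\in S$ and kills $S\cup T$ is called a
\emph{matroidal splitting}. It satisfies $\partial\sigma\partial=\partial$.
(In~\cite{Tc} the condition on $T$ is that its projection to $\Ker\partial$
along the span of $S$ should give a basis of homology, which is equivalent.)

Let $m(a)\ge1$ be the number of matroidal splittings of $C^a$, and call $a$
\emph{critical} if the characteristic of $\Bbbk$ divides $m(a)$. We attach a
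weight $y_\sigma$ to each matroidal splitting $\sigma$ of $C^a$. If $a$ is not
critical, then $y_\sigma=1/m(a)$. If $a$ is critical, then these $m(a)$
weights are new indeterminates, subject only to $\sum_\sigma y_\sigma=1$. Let
$\Bbbk'$ be the field generated over $\Bbbk$ by all the weights, and put
$D_a=\sum_\sigma y_\sigma\sigma$. Then $\partial D_a\partial=\partial$, so
$D_a$ is nondegenerate. An element $\gamma\in G$ carries the matroidal
splittings of $C^a$ to those of $C^{\gamma a}$. We let it act on $\Bbbk'$ by
$y_\sigma\mapsto y_{\gamma\sigma\gamma^{-1}}$, and then
$\gamma D_a=D_{\gamma a}\gamma$.

\smallskip
Applying Theorem~\ref{T:fitting} to these homotopies proves the next theorem.
Part (b) is~\cite[Theorem 5.6]{Tc}.

\begin{theorem}\label{T:monomial}
Let $I\subsetneq\Bbbk[X]$ be a monomial ideal, over any field $\Bbbk$. For
either choice above, \eqref{E:projection} is a canonical, multigraded,
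$G$-equivariant projection of the lcm-resolution onto a direct summand
$\cx M$, and $\cx M$ is an intrinsic minimal resolution of $I$. The field
$\Bbbk'$ is purely transcendental over $\Bbbk$, and equals $\Bbbk$ in
characteristic zero. Its transcendence degree is

(a) for the first choice, at most $|L'|$, and zero in all but finitely many
characteristics;

(b) for the second choice, $\sum_{a\text{ critical}}\bigl(m(a)-1\bigr)$.
\end{theorem}

\begin{remarks}
(a) Since $S$ and $T$ are disjoint sets of chains, $m(a)\le3^{\dim C^a}$. So
the second choice also gives $\Bbbk'=\Bbbk$ in all large characteristics.

(b) For the second choice the projection is simply
\[
\Pi=(1-\Delta^\ell)^{2\ell},
\]
where $\ell$ is the largest number of elements in a chain of $L'$. Indeed,
$1-\Delta$ commutes with $\phi$, and $\phi(1-\Delta)\equiv0$ modulo $\m$.
Hence $E=(1-\Delta)(\phi D+D\phi)(1-\Delta)$ vanishes modulo $\m$. So $E$
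sends a chain ending at $a$ to a combination of chains ending strictly below
$a$, and $E^\ell=\Delta^\ell(1-\Delta)^{2\ell}=0$. As $1-\Delta$ is
invertible on $\cx M$ and $\Delta$ is invertible on $\cx N$, we get
$\Delta^\ell=0$ on $\cx M$ and $(1-\Delta)^{2\ell}=0$ on $\cx N$.
\end{remarks}

\section{An example}\label{S:example}

The role of the weights is already visible with two generators.

\begin{example}
Let $I=(x,y)$, so that $L'=\{x,y,xy\}$. Write $\alpha=[x<xy]$ and
$\beta=[y<xy]$. Then $\phi\alpha=[xy]-y[x]$ and $\phi\beta=[xy]-x[y]$. The
weighted coboundary sends $[xy]$ to $t_x\alpha+t_y\beta$ and kills the other
basis elements. With $s=t_x+t_y$ we find
\begin{gather*}
\Delta[x]=\Delta[y]=0,\qquad \Delta[xy]=s[xy]-t_xy[x]-t_yx[y],\\
\Delta\alpha=\Delta\beta=t_x\alpha+t_y\beta .
\end{gather*}
Thus $\Delta^2=s\Delta$. If $s\ne0$, then $\Pi=1-\Delta/s$, and $\cx M$ is
the Koszul resolution of $I$, with basis $[x]$, $[y]$, $\beta-\alpha$. If we
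insisted on $t_x=t_y=1$ in characteristic $2$, then $\Delta$ would be
nilpotent and $\cx M$ would be all of $\cx F$.
\end{example}

For a larger comparison, take the ideal $I(3)$ defined in the next section.
The matroidal weights generate fields of transcendence degree $74$ and $71$
in characteristics $2$ and $3$, by~\cite[Example 6.1]{Tc}.
Theorem~\ref{T:monomial}(a) needs at most $|L'|=8$ indeterminates, and
Remarks~\ref{R:toric}(b) needs at most $|X|=7$.

\section{Resolutions in positive characteristic}\label{S:positive}

It remains to show that the indeterminates cannot always be removed. Fix a
prime $p$. Put $n=p$ if $p$ is odd and $n=4$ if $p=2$, and put $r=n/p$.
Subscripts $i$ on variables and basis elements range over $\mathbb Z/n$.

\begin{definition}
Let $X$ consist of the $2n+1$ variables $v$, $v_i$, $e_i$, and set
\[
u_i=e_{i-1}v_ie_i,\qquad w=v^2\prod_iv_ie_i .
\]

(a) Following~\cite[Definition 7.1]{Tc}, let $I(p)$ be the ideal generated by
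$w/v^2$ and the $w/u_i$.

(b) Let $\deg v$ and the $\deg e_i$ be the standard basis of
$\mathbb Z^{n+1}$, and put $\deg v_i=3\deg v-\deg e_{i-1}-\deg e_i$. These
$2n+1$ vectors are distinct and have coordinate sum $1$. So they minimally
generate a pointed affine semigroup, which we call $Q(p)$.
\end{definition}

The permutations $\rho\colon v_i\mapsto v_{i+1},\ e_i\mapsto e_{i+1}$ and
$\theta\colon v_i\mapsto v_{-i},\ e_i\mapsto e_{-i-1}$, both fixing $v$,
permute the $u_i$. They generate a dihedral group $\Gamma$ of symmetries of
both $I(p)$ and $Q(p)$.

\begin{theorem}\label{T:obstruction}
Let $\Bbbk'$ be an algebraic extension of $\mathbb F_p$, with any action of
$\Gamma$ by field automorphisms, and let $R=\Bbbk'[X]$.

(a) A minimal $\mathbb Z$-graded free resolution $\cx M$ of $I(p)$ over $R$
has no action of $\Gamma$ by semilinear chain maps for which some $R$-linear
isomorphism $\HH_0(\cx M)\to I(p)$ is equivariant. Neither the chain maps nor
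the isomorphism are assumed to be homogeneous.

(b) A minimal $Q(p)$-graded free resolution of $\Bbbk'[Q(p)]$ over $R$ has no
action of $\Gamma$ as in Definition~\ref{D:intrinsic}.
\end{theorem}

Part (a) is~\cite[Theorem 7.2]{Tc}. Part (b) shows that the transcendental
extension in Theorem~\ref{T:toric} cannot in general be replaced by an
algebraic one, as conjectured in~\cite[Remarks 4.5(b)]{Tc}. Both parts come
from the same picture, a rotating $n$-gon joined by one edge to a fixed
vertex.

\begin{lemma}\label{L:polygon}
Let $\partial\colon W_1\to W_0$ be a complex of vector spaces in
characteristic $p$, and let $\psi$ be a linear endomorphism of it. Suppose
that $c,c_i\in W_1$ and $b,b_i\in W_0$ satisfy
\[
\partial c=b_0-b,\qquad \psi b=b,\qquad
\partial c_i=b_{i+1}-b_i,\qquad \psi b_i=b_{i+r},\qquad \psi c_i=c_{i+r},
\]
and that $z=\sum_ic_i$ is nonzero and spans $\Ker\partial$. Then
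$\psi^p\ne1$.
\end{lemma}

\begin{proof}
We have $\partial(\psi c-c)=b_r-b_0$, so
$\psi c-c=c_0+\dots+c_{r-1}+\lambda z$ for some scalar $\lambda$. Applying
$1+\psi+\dots+\psi^{p-1}$ gives $\psi^pc-c=z+p\lambda z=z\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:obstruction}]
The element $\tau=\rho^r$ has order $p$ and is a power of the commutator
$\rho\theta\rho^{-1}\theta^{-1}=\rho^2$. The automorphism group of an
algebraic extension of $\mathbb F_p$ is abelian, so $\tau$ fixes $\Bbbk'$. In
each part, suppose that an action exists, and let $\psi$ be the action of
$\tau$ on the resolution. Then $\psi$ is $\Bbbk'$-linear and $\psi^p=1$.

(a) Consider the complex $M_2\to M_1\to M_0$ with bases $\{f\}$, $\{g,g_i\}$,
$\{h,h_i\}$, with augmentation $h\mapsto w/v^2$, $h_i\mapsto w/u_i$, and with
\[
\phi g=u_0h_0-v^2h,\qquad
\phi g_i=\frac{u_{i+1}}{e_i}h_{i+1}-\frac{u_i}{e_i}h_i,\qquad
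\phi f=\sum_ie_ig_i .
\]
The multidegrees of $h$, $h_i$, $g_i$, $g$, $f$ are $w/v^2$, $w/u_i$,
$w/e_i$, $w$, $w$. We check exactness strand by strand, as in~\cite{BS}. If
$w$ divides a monomial $m$, the strand at $m$ is the chain complex of a
filled $n$-gon with a pendant edge. Otherwise some variable $x$ has a smaller
exponent in $m$ than in $w$, and a basis element of multidegree $w/u$
contributes only if $x$ divides $u$. This leaves at most $h$, or $h_i$, or
the triple $h_i,h_{i+1},g_i$; and $g_i$ contributes exactly when both $h_i$
and $h_{i+1}$ do. So the strand is zero or is the chain complex of a point or
a segment. Hence our complex is a minimal resolution of $I(p)$, and by
uniqueness we may assume that it is $\cx M$.

An $R$-linear automorphism of $I(p)$ is multiplication by a rational
function. The generators have no common factor, so this function and its
inverse are polynomials, and it lies in $\Bbbk'$. The equivariant isomorphism
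is thus a scalar multiple of the one induced by the augmentation, and so
$\psi$ lifts $\tau$.

Now use total degrees: $h_i$, $h$, $g_i$, $g$, $f$ have degrees $2n-1$, $2n$,
$2n+1$, $2n+2$, $2n+2$. The elements $\psi h-h$ and $\psi h_i-h_{i+r}$ lie in
$\phi M_1$, so all their terms have degree at least $2n+1$. Thus $\psi$ does
not lower degrees on $M_0$. Since $\phi\psi=\psi\phi$, and $\phi$ is
injective on $M_1$ in degrees below $2n+2$, the map $\psi$ does not lower the
degree of $g$ or $g_i$ either. We may therefore replace $\psi$, on the
complex $M_1\to M_0$, by its degree-preserving part. This is still a
semilinear chain map with $\psi^p=1$. It fixes $h$ and sends $h_i$ to
$h_{i+r}$, so it sends $g_i$ to $g_{i+r}$ by injectivity in degree $2n+1$.
The cycles of $M_1$ of degree $2n+2$ are the scalar multiples of $\phi f$. We
obtain a contradiction from Lemma~\ref{L:polygon}, applied in that degree
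with
\[
b=v^2h,\qquad b_i=u_ih_i,\qquad c=g,\qquad c_i=e_ig_i .
\]

(b) Let $J$ be the kernel of $R\to\Bbbk'[Q(p)]$, which is spanned by the
differences of monomials of equal degree. Put $q=3\deg v$. Comparing
coefficients of $\deg v$ shows that a monomial of degree $q$ is either $v^3$,
or one $v_i$ times a monomial in the $e_j$. So these monomials are $v^3$ and
the $u_i$. The only nontrivial common factor of two of them is the factor
$e_i$ of $u_i$ and $u_{i+1}$.

Write $q'\le q$ if $q-q'\in Q(p)$. For $q'<q$, multiplication by a monomial
of degree $q-q'$ embeds the monomials of degree $q'$ among those of degree
$q$. Hence $J_{q'}=0$ unless $q'=q-\deg e_i$, in which case $J_{q'}$ is
spanned by $(u_{i+1}-u_i)/e_i$. It follows that $u_0-v^3$ is a basis of
$(J/\m J)_q$. So the minimal resolution has $M_0=R$, and $M_1$ has a
homogeneous basis whose elements of degree $\le q$ are $g$ and the $g_i$,
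with
\[
\phi g=u_0-v^3,\qquad \phi g_i=(u_{i+1}-u_i)/e_i .
\]
Since $\psi$ lifts $\tau$ and respects the grading, it fixes $1\in M_0$, and
so equals $\tau$ on $M_0$. As $\phi$ is injective in degree
$q-\deg e_{i+r}$, we get $\psi g_i=g_{i+r}$. The space $(M_1)_q$ has basis
$g$, $e_ig_i$, and its cycles are the multiples of $\sum_ie_ig_i$.
Lemma~\ref{L:polygon}, applied in degree $q$ with $b=v^3$, $b_i=u_i$, $c=g$,
and $c_i=e_ig_i$, gives the contradiction.
\end{proof}

\begin{remark}
The proof in~\cite{Tc} works with $\rho$ in place of $\tau$. The two agree
for odd $p$. For $p=2$ the element $\rho$ need not fix $\Bbbk'$, since it may
act on $\mathbb F_4$ as the Frobenius map. Using $\tau=\rho^2$ covers that
case too.
\end{remark}

\end{document}
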